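\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thmCL}{Curto-Lee's Theorem}
\newtheorem*{thmLL}{Lee-Lee's Theorem}
\newtheorem*{thmZLZ}{Zhu-Lu-Zu's Theorem}
\newtheorem*{problem}{Problem}
\newtheorem*{thmA}{Theorem \ref{th1}}
\newtheorem*{thmB}{Theorem \ref{th2}}
\newtheorem*{thmC}{Theorem \ref{th3}}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[2-hyponormal operators with finite rank self-commutator]{Which 2-hyponormal operators with finite rank self-commutator are subnormal?}
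\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto and Lee proved that a $2$-hyponormal operator with rank-one self-commutator is subnormal. It has remained open whether ``rank one'' can be replaced by ``finite rank'', or even by ``rank two''. We show that it cannot. For all $k\geq1$ and $d\geq2$ there is an irreducible operator with self-commutator of rank $d$ which is $k$-hyponormal but not $(k+1)$-hyponormal. For $d=2$ it is a block Toeplitz operator with a rational $2\times2$ symbol. We also locate the obstruction. A $2$-hyponormal operator with finite rank self-commutator is subnormal whenever its discriminant curve is nonsingular, and in general its subnormality is equivalent to finitely many residue conditions.
\end{abstract}

\maketitle

\section{Introduction}

Subnormality is defined by the existence of a normal extension, and it is usually hard to read off from the operator itself. It is therefore useful to know classes of operators in which it follows from a single inequality. Natural candidates are the operators whose self-commutator $[T^*,T]=T^*T-TT^*$ has finite rank. The subnormal ones have been described in terms of quadrature domains and real algebraic curves by Xia \cite{Xia}, McCarthy and Yang \cite{MY}, and Yakubovich \cite{Y1,Y2}.

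A bounded operator $T$ on a complex Hilbert space $H$ is \emph{$k$-hyponormal} if
\begin{equation}\label{khyp}
\big([T^{*j},T^{i}]\big)_{i,j=1}^{k}\geq0 .
\end{equation}
By the Bram-Halmos criterion \cite{Bram,Conway}, $T$ is subnormal exactly when \eqref{khyp} holds for every $k$. These conditions are distinct already for weighted shifts \cite{Curto}, and there are $2$-hyponormal Toeplitz operators which are not subnormal \cite{CLL}. In rank one, however, the hierarchy collapses (compare Morrel \cite{Morrel}).

\begin{thmCL}[\cite{CL}]
A $2$-hyponormal operator with rank-one self-commutator is subnormal.
\end{thmCL}

The kernel of the self-commutator of a $2$-hyponormal operator is an invariant subspace. Starting from this property, S.~H. Lee and W.~Y. Lee treated the next case.

\begin{thmLL}[\cite{LL}]
Let $T$ be a pure hyponormal operator such that $[T^*,T]$ has rank two and $\ker[T^*,T]$ is invariant for $T$. Then $T$ is subnormal or is Putinar's matricial model of rank two.
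\end{thmLL}

The model in question is a two-diagonal block matrix of the kind that arises for quadrature domains \cite{GP}. The theorem leaves undecided whether such an operator can be $2$-hyponormal without being subnormal. Thus the following has been open, to our knowledge, in every rank greater than one.

\begin{problem}
Is every $2$-hyponormal operator with finite rank self-commutator subnormal? If not, which of these operators are subnormal?
\end{problem}

Hyponormal block Toeplitz operators $T_\Phi$ with rational symbols have finite rank self-commutators, and the known results about them point to an affirmative answer. See Abrahamse \cite{Ab} for scalar symbols, Curto, Hwang and Lee \cite{CHL} for matrix symbols, and the following extension of their work.

\begin{thmZLZ}[\cite{ZLZ}]
Let $\Phi$ and $\Phi^*$ be of bounded type, and let $\Phi=\Phi_1\bar\theta$, where $\theta$ is a scalar inner function and $\Phi_1\in H^\infty(\mathbb M_n)$ is right coprime with $\theta I_n$. If $T_\Phi$ and $T_\Phi^2$ are hyponormal, then $T_\Phi$ is normal or analytic. In particular, such a $T_\Phi$ is subnormal if it is $2$-hyponormal.
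\end{thmZLZ}

We show that the first question has a negative answer, and we answer the second. Our plan resembles that of \cite{ZLZ}. There a commutator is first controlled on the multiples of a scalar inner function, and that function is then removed by means of greatest common divisors. We first prove that the Bram-Halmos form is nonnegative on the multiples of certain scalar polynomials in two variables. We then remove these polynomials as far as their common zeros allow. What cannot be removed lies at the singular points of an algebraic curve.

Call $T$ an operator of \emph{finite type} if $\ran[T^*,T]$ is contained in a finite-dimensional $T^*$-invariant subspace $M$. If $T$ is $2$-hyponormal with finite rank self-commutator, one can take $M=\ran[T^*,T]$. Put $d=\dim M$ and
\[
\Lambda=(T^*|_M)^*,\qquad C=[T^*,T]|_M,\qquad R(z,w)=(w-\Lambda^*)(z-\Lambda)-C .
\]
Let $Q=\det R$. As in \cite{Y1}, the zero set $\Gamma\subset\C^2$ of $Q$ is called the \emph{discriminant curve}. We regard $\Gamma$ as a reduced curve, so it has finitely many singular points.

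\begin{thmA}
Let $T$ be of finite type.
\begin{enumerate}
\item[(a)] $T$ is subnormal on an invariant subspace of finite codimension.
\item[(b)] If $T$ is not subnormal, then $\Gamma$ has a singular point $(a,\bar b)$ such that $\bar a$ and $\bar b$ are both eigenvalues of $T^*$. In particular, $T$ is subnormal if $\Gamma$ is nonsingular.
\end{enumerate}
\end{thmA}

When singular points are present, a finite test decides. On $M^2=M\oplus M$ put
\[
W(\lambda)=\begin{pmatrix}\Lambda^*&-C\\ I&\lambda-\Lambda\end{pmatrix},\qquad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\]
For large $\lambda$, let $\Pi(\lambda)$ be the Riesz projection for the $d$ eigenvalues of $W(\lambda)$ that stay bounded as $\lambda\to\infty$. Let $\Sigma$ be the finite set of $\lambda$ for which the line $z+w=\lambda$ is tangent to $\Gamma$ or contains a singular point of $\Gamma$. We shall see that $\Pi$ continues meromorphically to the upper half-plane, with poles only in $\Sigma$.

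\begin{thmB}
An operator of finite type is subnormal if and only if $\Pi$ has no pole in the upper half-plane and, for each real $\sigma\in\Sigma$, the limit
$A_\sigma=\lim_{\varepsilon\downarrow0}\big(-i\varepsilon J\Pi(\sigma+i\varepsilon)\big)$
exists and is positive semidefinite.
\end{thmB}

Our main result shows that the obstruction does occur, and that no fixed order of hyponormality detects it.

\begin{thmC}
For all $k\geq1$ and $d\geq2$ there is an irreducible operator $T$ with $\operatorname{rank}[T^*,T]=d$ which is $k$-hyponormal but not $(k+1)$-hyponormal. For $d=2$, one can take $T$ to be a block Toeplitz operator with a rational $2\times2$ symbol. Moreover, $T\oplus0$ is then unitarily equivalent to a block Toeplitz operator whose symbol is a $3\times3$ trigonometric polynomial.
\end{thmC}

The rank two is minimal by Curto-Lee's Theorem, and the size $2\times2$ is minimal by Abrahamse's theorem.

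The invariants $\Lambda,C$ and the polynomial $R$ are due to Xia \cite{Xia}. Riesz projections along $\Gamma$ are used in \cite{Y1} to characterize the pairs $(\Lambda,C)$ of subnormal operators. Theorem \ref{th2} is a relative of that result in which the operator is given and only finitely many points have to be examined. Hyponormal operators of finite type are studied in \cite{Y3}, and Theorem \ref{th1}(a) is in the spirit of that work; the main point of Theorem \ref{th1} is part (b). Finite rank changes of a Hardy norm appear in the subnormal models of \cite{MY,Xia,Y2}. Our examples make such a change with the opposite sign, at what is called a special point of a quadrature domain \cite{Gus}.

Section 2 introduces the Bram-Halmos form and its relations. Section 3 contains the proofs of Theorems \ref{th1} and \ref{th2}. Section 4 contains the proof of Theorem \ref{th3} and can be read directly after Lemma \ref{form}.

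\section{Preliminaries}

\subsection{The Bram-Halmos form}
Let $H[z,w]$ be the space of polynomials in two commuting variables with coefficients in $H$. Define a Hermitian form on it by
\[
\langle z^jw^kf,\;z^lw^ng\rangle_T=\langle T^{j+n}f,\;T^{k+l}g\rangle\qquad(f,g\in H).
\]
Multiplication by $z$ and multiplication by $w$ are adjoint to each other for this form. We write $F\equiv G$ if $F-G$ is orthogonal to all of $H[z,w]$. This relation is preserved under multiplication by scalar polynomials, and $zf\equiv Tf$ for $f\in H$.

\begin{lemma}\label{form}
For $F=\sum_{j=0}^kw^jf_j$ we have
\begin{equation}\label{schur}
\begin{split}
\langle F,F\rangle_T&=\sum_{i,j=0}^k\langle T^if_j,T^jf_i\rangle\\
&=\Big\|\sum_{j=0}^kT^{*j}f_j\Big\|^2+\sum_{i,j=1}^k\langle[T^{*j},T^i]f_j,f_i\rangle .
\end{split}
\end{equation}
Hence $T$ is $k$-hyponormal if and only if $\langle F,F\rangle_T\geq0$ for all such $F$.
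\end{lemma}
\begin{proof}
The identity follows by expanding the norm. For given $f_1,\dots,f_k$, one can choose $f_0$ so that the norm vanishes.
\end{proof}

\subsection{Operators of finite type}
The next fact is well known (see \cite{CL}).

\begin{lemma}\label{inv}
If $T$ is $2$-hyponormal, then $\ker[T^*,T]$ is invariant for $T$. If also $[T^*,T]$ has finite rank, then $T$ is of finite type with $M=\ran[T^*,T]$.
\end{lemma}
\begin{proof}
Let $[T^*,T]f=0$. The quadratic form of the positive matrix \eqref{khyp}, with $k=2$, vanishes at $(f,0)$, so the matrix annihilates $(f,0)$. Thus
$0=[T^*,T^2]f=[T^*,T]Tf+T[T^*,T]f=[T^*,T]Tf$.
\end{proof}

For the rest of this section and in Section 3, $T$ is of finite type and $M\neq\{0\}$. (If $M=\{0\}$, then $T$ is normal.) Let $P_M$ be the orthogonal projection onto $M$, and let $H_0$ be the closed span of the spaces $T^jM$, $j\geq0$.

\begin{lemma}\label{rel}
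The following statements hold:
\begin{enumerate}
\item[(a)] $wf\equiv T^*f+(w-\Lambda^*)P_Mf$ for $f\in H$;
\item[(b)] $R(z,w)F\equiv0$ and $Q(z,w)F\equiv0$ for $F\in M[z,w]$;
\item[(c)] $H_0$ reduces $T$, and $T$ is normal on $H_0^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in M$, (a) is trivial. The space $M^\perp$ is invariant for $T$ and lies in $\ker[T^*,T]$. So for $f\in M^\perp$ we have $T^*T^nf=T^nT^*f$, and
\[
\langle wf,z^lw^ng\rangle_T=\langle T^*T^nf,T^lg\rangle=\langle T^*f,z^lw^ng\rangle_T .
\]
This proves (a).

For $m\in M$, the vector $f=Tm-\Lambda m$ lies in $M^\perp$. By (a),
\[
w(z-\Lambda)m\equiv T^*f=Cm+T\Lambda^*m-\Lambda^*\Lambda m\equiv Cm+\Lambda^*(z-\Lambda)m .
\]
Hence $Rm\equiv0$, and so $RF\equiv0$ for $F\in M[z,w]$. Replacing $F$ by $(\operatorname{adj}R)F$ gives $QF\equiv0$.

Finally, $T^*T^jm=T^j\Lambda^*m+\sum_{i<j}T^i[T^*,T]T^{j-1-i}m\in H_0$, and $H_0^\perp\subset\ker[T^*,T]$. This proves (c).
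\end{proof}

\section{Subnormality of operators of finite type}

\subsection{The Green matrix}
We express the form on $M[z,w]$ through one matrix function. The computation follows the familiar pattern for Weyl functions of block Jacobi matrices and for algebraic Riccati equations \cite{LR}, but the form is not assumed to be positive.

Put $s=z+w$ and $Z(\lambda)=\lambda-W(\lambda)$. For $\xi=(m_1,m_2)\in M^2$ let
\[
u(\xi)=m_1+(w-\Lambda^*)m_2 ,
\]
and extend $u$ to a $\C[s]$-linear map from $M^2[s]$ to $M[z,w]$.

\begin{lemma}\label{red}
Let $\xi,\eta\in M^2$ and $h\in H$.
\begin{enumerate}
\item[(a)] $wu(\xi)\equiv u(W(s)\xi)$ and $zu(\xi)\equiv u(Z(s)\xi)$. Consequently every element of $M[z,w]$ is congruent to $u(F)$ for some $F\in M^2[s]$.
\item[(b)] $\langle h,u(\eta)\rangle_T=\langle h,\eta_1\rangle$ and $\langle u(\xi),u(\eta)\rangle_T=\langle\diag(I,C)\xi,\eta\rangle$.
\item[(c)] $\det(\omega-W(\lambda))=(-1)^dQ(\lambda-\omega,\omega)$.
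\end{enumerate}
\end{lemma}
\begin{proof}
We have $wm=u(\Lambda^*m,m)$, and Lemma \ref{rel}(b) gives
\begin{equation}\label{zu}
z(w-\Lambda^*)m\equiv Cm+(w-\Lambda^*)\Lambda m .
\end{equation}
Since $w=s-z$, (a) follows. Next, $\langle wm,h\rangle_T=\langle m,Th\rangle=\langle\Lambda^*m,h\rangle$, so $(w-\Lambda^*)m$ is orthogonal to $H$. Together with \eqref{zu} this gives
\[
\langle(w-\Lambda^*)m,(w-\Lambda^*)m'\rangle_T=\langle z(w-\Lambda^*)m,m'\rangle_T=\langle Cm,m'\rangle ,
\]
which proves (b). The lower left block of $\omega-W(\lambda)$ is $-I$, so its determinant is $\det\big((\omega-\Lambda^*)(\omega-\lambda+\Lambda)+C\big)$. This is (c).
\end{proof}

For $F,G\in H[z,w]$ we have $\langle s^nF,G\rangle_T=O((2\|T\|)^n)$. So for $|\lambda|>2\|T\|$ we may define
\[
\langle F,G\rangle_\lambda=\sum_{n\geq0}\lambda^{-n-1}\langle s^nF,G\rangle_T .
\]
This form respects $\equiv$, satisfies $\langle wF,G\rangle_\lambda=\langle F,zG\rangle_\lambda$, and
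\begin{equation}\label{res}
\langle(\lambda-s)F,G\rangle_\lambda=\langle F,(\bar\lambda-s)G\rangle_\lambda=\langle F,G\rangle_T .
\end{equation}
The \emph{Green matrix} $\G(\lambda)$ is the operator on $M^2$ given by
$\langle\G(\lambda)\xi,\eta\rangle=\langle u(\xi),u(\eta)\rangle_\lambda$.
It satisfies $\G(\lambda)^*=\G(\bar\lambda)$. For $F\in M^2[s]$, integration over a large circle gives
\begin{equation}\label{contour}
\langle u(F),u(F)\rangle_T=\frac1{2\pi i}\oint\langle\G(\lambda)F(\lambda),F(\bar\lambda)\rangle\,d\lambda .
\end{equation}

Positivity will come from the self-adjointness of $T+T^*$. For $\lambda$ outside its spectrum put
\[
g(\lambda)=P_M(\lambda-T-T^*)^{-1}|_M,\qquad L(\lambda)=\{(m,-g(\lambda)m):m\in M\}.
\]
Give $M^2$ the nondegenerate Hermitian form $\{\xi,\eta\}=-i\langle J\xi,\eta\rangle$. Since $g(\mu)^*=g(\bar\mu)$,
\[
\{(m,-g(\lambda)m),(m',-g(\mu)m')\}=i\langle(g(\lambda)-g(\bar\mu))m,m'\rangle .
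\]
Taking $\mu=\bar\lambda$ and counting dimensions, we see that $L(\lambda)$ is the $\{\cdot,\cdot\}$-orthogonal complement of $L(\bar\lambda)$. Taking $\mu=\lambda$, we get
\begin{equation}\label{sign}
(\operatorname{Im}\lambda)\,\{\xi,\xi\}\geq0\qquad(\xi\in L(\lambda)).
\end{equation}

\begin{lemma}\label{green}
Let $E=\left(\begin{smallmatrix}0&0\\I&0\end{smallmatrix}\right)$. For large $|\lambda|$ we have
\begin{equation}\label{GP}
\G(\lambda)=-J\Pi(\lambda)-E,\qquad\ran\Pi(\lambda)=L(\lambda),
\end{equation}
and
\begin{equation}\label{adj}
\{\Pi(\lambda)\xi,\eta\}=\{\xi,(I-\Pi(\bar\lambda))\eta\}\qquad(\xi,\eta\in M^2).
\end{equation}
\end{lemma}
\begin{proof}
Put $K=\G+E$ and $X=JK$. Since $J^2=-I$, we must show that $X$ has range $L(\lambda)$, satisfies \eqref{adj}, and equals $\Pi$.

Step 1: $X$ commutes with $W$. We have
\[
W(s)=W(\lambda)-(\lambda-s)\diag(0,I),\qquad Z(s)=Z(\bar\lambda)-(\bar\lambda-s)\diag(I,0).
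\]
By Lemma \ref{red} and \eqref{res}, the identity $\langle wu(\xi),u(\eta)\rangle_\lambda=\langle u(\xi),zu(\eta)\rangle_\lambda$ becomes
\[
\G(\lambda)W(\lambda)-\diag(0,C)=Z(\bar\lambda)^*\G(\lambda)-\diag(I,0).
\]
Direct multiplication gives
\[
EW(\lambda)-Z(\bar\lambda)^*E=\diag(I,-C),\qquad JZ(\bar\lambda)^*=W(\lambda)J .
\]
Hence $K(\lambda)W(\lambda)=Z(\bar\lambda)^*K(\lambda)$, and $XW=WX$.

Step 2: $X(\lambda)$ is an idempotent with range $L(\lambda)$. As $E^*-E=J$, we have $K(\lambda)^*=K(\bar\lambda)+J$. This says that $X(\lambda)^*J=J(I-X(\bar\lambda))$, which is \eqref{adj} for $X$.

Let $m\in M$, $h=(\lambda-T-T^*)^{-1}m$ and $\xi=(m,-g(\lambda)m)$. By Lemma \ref{rel}(a),
\[
(\lambda-s)h\equiv m-(w-\Lambda^*)g(\lambda)m=u(\xi).
\]
By \eqref{res} and Lemma \ref{red}(b), $\langle\G(\lambda)\xi,\eta\rangle=\langle h,\eta_1\rangle$. Thus $K(\lambda)\xi=(g(\lambda)m,m)$ and $X(\lambda)\xi=\xi$. So $X(\lambda)$ is the identity on $L(\lambda)$. By \eqref{adj}, its range is orthogonal to $L(\bar\lambda)$, and therefore lies in $L(\lambda)$.

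Step 3: $X=\Pi$. In the coordinate $m_1$, the restriction of $W(\lambda)$ to $L(\lambda)$ is $\Lambda^*+Cg(\lambda)$. In the coordinate $m_2+g(\lambda)m_1$, the operator induced on $M^2/L(\lambda)$ is $\lambda-\Lambda-g(\lambda)C$. As $\lambda\to\infty$, the spectrum of the first stays bounded and that of the second tends to infinity. Hence $X(\lambda)$ is the Riesz projection $\Pi(\lambda)$.
\end{proof}

\subsection{Positivity on the multiples of a scalar polynomial}
Let $Q_0$ be the product of the distinct irreducible factors of $Q$. The top-degree part of $Q$ is $z^dw^d$, so that of $Q_0$ is a monomial. Hence $Q_0(\lambda-\omega,\omega)$ is a squarefree polynomial whose leading coefficient in $\omega$ is constant. The set $\Sigma$ is the zero set of its discriminant, and so it is finite. It is symmetric under conjugation because $R(z,w)^*=R(\bar w,\bar z)$.

By Lemma \ref{red}(c), the number of distinct eigenvalues of $W(\lambda)$ is constant off $\Sigma$. We use the following standard fact \cite[Chapter II, \S1]{Kato}. Off $\Sigma$, the Riesz projections $\Pi_j(\lambda)$ of the individual eigenvalues are locally holomorphic. At a point of $\Sigma$, they have convergent Puiseux expansions with finitely many negative terms.

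Fix $\rho>2\|T\|$ with $\Sigma\subset\{|\lambda|<\rho\}$, and put $\Omega=\C\setminus([-\rho,\rho]\cup\Sigma)$.

\begin{lemma}\label{jump}
The functions $\Pi$ and $\G$ extend holomorphically to $\Omega$. They have at most poles at the nonreal points of $\Sigma$, and have Puiseux expansions as above in the upper and lower half-discs at the real points of $\Sigma$. At every real $x\notin\Sigma$ they continue holomorphically from each side, and
\[
D(x):=\frac1{2\pi i}\big(\G(x-i0)-\G(x+i0)\big)\geq0 .
\]
\end{lemma}
\begin{proof}
Consider the points of $\Omega$ near which $L(\lambda)$ is the range of a fixed sum of the $\Pi_j(\lambda)$. They form an open set, which is nonempty by Lemma \ref{green}. This set is closed in $\Omega$ by the identity theorem, because $g$ is holomorphic on $\Omega$. Since $\Omega$ is connected, $\Pi(\lambda)$ extends to $\Omega$ as the sum of Riesz projections with range $L(\lambda)$. We extend $\G$ by \eqref{GP}, and \eqref{adj} persists. In a small upper or lower half-disc centred on the real axis, $\Pi$ is a fixed sum of branches of the $\Pi_j$. This gives all the assertions except the inequality.

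Let $x\in\mathbb R\setminus\Sigma$ and $\Pi_\pm=\Pi(x\pm i0)$. Both are sums of Riesz projections of $W(x)$, so they commute. By \eqref{adj}, the adjoint of $\Pi_\pm$ with respect to $\{\cdot,\cdot\}$ is $I-\Pi_\mp$. Therefore
\[
P_+=\Pi_+(I-\Pi_-)\quad\text{and}\quad P_-=\Pi_-(I-\Pi_+)
\]
are idempotents which are self-adjoint for this form. By \eqref{sign}, the form is nonnegative on $\ran\Pi_+$ and nonpositive on $\ran\Pi_-$. Since $\Pi_+-\Pi_-=P_+-P_-$, we obtain from \eqref{GP}
\[
2\pi\langle D(x)\xi,\xi\rangle=\{(\Pi_+-\Pi_-)\xi,\xi\}=\{P_+\xi,P_+\xi\}-\{P_-\xi,P_-\xi\}\geq0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{mult}
There is a real polynomial $q$, all of whose zeros lie in $\Sigma$, such that
\[
\langle q(z+w)G,\;q(z+w)G\rangle_T\geq0\qquad(G\in M[z,w]).
\]
\end{proposition}
\begin{proof}
Take $q(\lambda)=\prod_{\sigma\in\Sigma}(\lambda-\sigma)^n$, with $n$ so large that $q^2\G$ is bounded near $\Sigma$. By Lemma \ref{red}(a) we may assume $G=u(F)$. Apply \eqref{contour} to $qF$ and shrink the contour to $[-\rho,\rho]$. The points of $\Sigma$ contribute nothing, and the result is
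\[
\int_{-\rho}^{\rho}q(x)^2\langle D(x)F(x),F(x)\rangle\,dx\geq0 .\qedhere
\]
\end{proof}

We now rotate $T$ to obtain many such multipliers, and keep only their common zeros. For a polynomial $p$, write $\bar p$ for the polynomial with conjugate coefficients.

\begin{proposition}\label{gcd}
Let $p$ be a nonzero polynomial such that $p(a)p(b)=0$ for every singular point $(a,\bar b)$ of $\Gamma$. Then, for some $n$, the restriction of $T$ to the closure of $p(T)^nH_0$ is subnormal.
\end{proposition}
\begin{proof}
Step 1: the common zeros. Let $|\tau|=1$. Passing from $T$ to $\tau T$ amounts to substituting $(\tau z,\bar\tau w)$ for $(z,w)$. So Proposition \ref{mult} provides a polynomial $q_\tau(z,w)$, real when $w=\bar z$, such that $\langle q_\tau G,q_\tau G\rangle_T\geq0$ on $M[z,w]$. It can vanish at a point only if the line $\tau z+\bar\tau w=\mathrm{const}$ through that point is tangent to $\Gamma$ or contains a singular point.

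Let $(z_0,w_0)$ be a nonsingular point of $\Gamma$. Only finitely many lines through it contain a singular point. If a line through it is tangent to $\Gamma$ at another nonsingular point, then its slope is a critical value of the rational function $(w-w_0)/(z-z_0)$ on a component of $\Gamma$. There are finitely many such values, and there is one tangent at $(z_0,w_0)$ itself. Hence $q_\tau(z_0,w_0)\neq0$ for some $\tau$.

Thus the common zeros of $Q$ and all the $q_\tau$ are singular points of $\Gamma$, and $p(z)\bar p(w)$ vanishes at them. By the Nullstellensatz there are $N\geq1$, finitely many $q_1,\dots,q_l$ among the $q_\tau$, and polynomials $h_j$ such that
\begin{equation}\label{null}
\kappa:=\big(p(z)\bar p(w)\big)^N=h_0Q+\sum_{j=1}^lh_jq_j^2 .
\end{equation}

Step 2: a measure for each multiplier. For $h\in\C[z,w]$ define $\mathcal E(h)\in B(M)$ by $\langle\mathcal E(h)m,m'\rangle=\langle hm,m'\rangle_T$. We also regard $h$ as the function $v\mapsto h(v,\bar v)$ on $\C$.

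Fix $j$. The form $(F,G)=\langle q_jF,q_jG\rangle_T$ is a semi-inner product on $M[z,w]$, and $((zw)^nF,F)=O(\|T\|^{2n})$. Repeated use of the Cauchy-Schwarz inequality gives
\[
(zF,zF)=(zwF,F)\leq\big((zw)^{2^n}F,F\big)^{2^{-n}}(F,F)^{1-2^{-n}} .
\]
Letting $n\to\infty$, we get $(zF,zF)\leq\|T\|^2(F,F)$. So multiplication by $z$ induces a bounded normal operator on the completion, whose adjoint is multiplication by $w$. By the spectral theorem there is a compactly supported positive $B(M)$-valued measure $\mu_j$ with
\[
\mathcal E(q_j^2h)=\int h\,d\mu_j\qquad(h\in\C[z,w]).
\]

Step 3: removing the multipliers. Put $\mu=\sum_{j=1}^lh_j\mu_j$. By Lemma \ref{rel}(b), $\mathcal E(Qh)=0$ for all $h$. So \eqref{null} gives $\mathcal E(\kappa h)=\int h\,d\mu$. A compactly supported measure is determined by its moments, and therefore
\[
Q\mu_j=0,\qquad q_j^2\mu=\kappa\mu_j\qquad(1\leq j\leq l).
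\]
On $\C$ we have $\kappa=|p|^{2N}\geq0$. Hence $\mu$ is positive on each set $\{q_j\neq0\}$, and it is carried by $\{Q=0\}$. Where $Q$ and all the $q_j$ vanish, $\kappa$ vanishes by \eqref{null}. It follows that $\kappa\mu$ is a positive measure. Since $\mathcal E(\kappa^2h)=\int h\,d(\kappa\mu)$, we conclude that
\[
\langle p(z)^{2N}F,\;p(z)^{2N}F\rangle_T\geq0\qquad(F\in M[z,w]).
\]
If $f_0,\dots,f_k$ lie in the linear span of the spaces $p(T)^{2N}T^iM$, then $\sum_jw^jf_j\equiv p(z)^{2N}F$ for some $F\in M[z,w]$. So $\sum_{i,j}\langle T^if_j,T^jf_i\rangle\geq0$. By continuity this holds on the closure of $p(T)^{2N}H_0$. Now apply Lemma \ref{form} and the Bram-Halmos criterion to the restriction of $T$.
\end{proof}

\subsection{The proofs of Theorems \ref{th1} and \ref{th2}}

\begin{theorem}\label{th1}
Let $T$ be of finite type.
\begin{enumerate}
\item[(a)] $T$ is subnormal on an invariant subspace of finite codimension.
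\item[(b)] If $T$ is not subnormal, then $\Gamma$ has a singular point $(a,\bar b)$ such that $\bar a$ and $\bar b$ are both eigenvalues of $T^*$. In particular, $T$ is subnormal if $\Gamma$ is nonsingular.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $p$ and $n$ be as in Proposition \ref{gcd}, and let $H_1$ be the closure of $p(T)^nH_0$. By Lemma \ref{rel}(c), $T$ is subnormal on $H_1\oplus H_0^\perp$. Division with remainder by $p^n$ shows that $H_1$ has codimension at most $nd\deg p$ in $H_0$. This proves (a).

Suppose that no singular point is as in (b). From each singular point $(a,\bar b)$ choose one of $a,b$ whose conjugate is not an eigenvalue of $T^*$. Let $p$ be the monic polynomial with the chosen zeros; if there are no singular points, let $p=1$. Then $p(T)$ has dense range. Hence $H_1=H_0$, and $T$ is subnormal.
\end{proof}

\begin{theorem}\label{th2}
An operator $T$ of finite type is subnormal if and only if $\Pi$ has no pole in the upper half-plane and, for each real $\sigma\in\Sigma$, the limit
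$A_\sigma=\lim_{\varepsilon\downarrow0}\big(-i\varepsilon J\Pi(\sigma+i\varepsilon)\big)$
exists and is positive semidefinite.
\end{theorem}
\begin{proof}
By \eqref{GP}, $\Pi$ and $\G$ have the same poles, and the limit in question is that of $i\varepsilon\G(\sigma+i\varepsilon)$.

For the necessity, let $N$ be a normal extension of $T$, and put $Y\xi=\xi_1+(N^*-\Lambda^*)\xi_2$. Then $\G(\lambda)=Y^*(\lambda-N-N^*)^{-1}Y$ for large $\lambda$, and hence for all nonreal $\lambda$. So there are no nonreal poles. Also $A_\sigma=Y^*P_\sigma Y\geq0$, where $P_\sigma$ is the orthogonal projection onto $\ker(N+N^*-\sigma)$.

For the sufficiency, the symmetry $\G(\bar\lambda)=\G(\lambda)^*$ excludes poles in the lower half-plane. At a real $\sigma\in\Sigma$, the Puiseux expansion and the existence of $A_\sigma$ give
\[
\G(\lambda)=\frac{A_\sigma}{\lambda-\sigma}+O(|\lambda-\sigma|^{\delta-1})
\]
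in an upper half-disc, for some $\delta>0$. The same holds in the lower half-disc, because $A_\sigma=A_\sigma^*$. Thus $D$ is integrable, and shrinking the contour in \eqref{contour} yields
\[
\langle u(F),u(F)\rangle_T=\int_{-\rho}^\rho\langle D(x)F(x),F(x)\rangle\,dx+\sum_{\sigma\in\Sigma\cap\mathbb R}\langle A_\sigma F(\sigma),F(\sigma)\rangle\geq0 .
\]
So the form is nonnegative on $M[z,w]$. As at the end of the proof of Proposition \ref{gcd}, $T|_{H_0}$ is subnormal. By Lemma \ref{rel}(c), so is $T$.
\end{proof}

\section{$k$-hyponormality of block Toeplitz operators}

In this section $\zeta$ is the variable on the unit circle and $H^2$ is the Hardy space. For $\Phi\in L^\infty(\mathbb M_n)$, $T_\Phi$ is the compression to $H^2(\C^n)$ of multiplication by $\Phi$. For $-1<c<1$ put $b_c(\zeta)=(\zeta-c)/(1-c\zeta)$.

Fix $d\geq2$, $0<r<1$ and $t<1$. Let $H_t$ be the space $H^2$ with the inner product
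\[
\langle f,g\rangle_{H_t}=\langle f,g\rangle_{H^2}-t(1-r^2)f(r)\overline{g(r)} .
\]
The new norm is equivalent to the usual one, because
\begin{equation}\label{eval}
(1-r^2)|f(r)|^2\leq\|f\|_{H^2}^2 ,
\end{equation}
with equality for $f=(1-r\zeta)^{-1}$. Let $S_t$ be the operator on $H_t$ of multiplication by
\[
\varphi(\zeta)=(\zeta-r)(1-r\zeta)^{d-1}.
\]

\begin{lemma}\label{threshold}
The following statements hold:
\begin{enumerate}
\item[(a)] $S_t$ is $k$-hyponormal if and only if $t\leq r^{2dk}$, and so it is subnormal if and only if $t\leq0$;
\item[(b)] if $t<r^{2d}$, then $\ker[S_t^*,S_t]=\zeta^dH^2$, and so $[S_t^*,S_t]$ has rank $d$;
\item[(c)] $S_t$ is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
On the circle we have the coprime factorization
\[
\bar\varphi=\bar\zeta^{\,d}\psi,\qquad\psi(\zeta)=(1-r\zeta)(\zeta-r)^{d-1}.
\]
Here $\psi(0)\neq0$. Since $d\geq2$, both $\varphi$ and $\psi$ vanish at $r$.

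For (a), let $F=\sum_{j=0}^kw^jf_j$ with $f_j\in H^2$, and put
\[
h=\sum_{j=0}^k\zeta^{d(k-j)}\psi^jf_j\in H^2 .
\]
Then $h=\zeta^{dk}\sum_j\bar\varphi^{\,j}f_j$ on the circle, and $h(r)=r^{dk}f_0(r)$. As $\varphi(r)=0$, the point evaluation enters $\langle\varphi^if_j,\varphi^jf_i\rangle_{H_t}$ only when $i=j=0$. Hence
\begin{equation}\label{key}
\begin{split}
\langle F,F\rangle_{S_t}&=\Big\|\sum_{j=0}^k\bar\varphi^{\,j}f_j\Big\|_{L^2}^2-t(1-r^2)|f_0(r)|^2\\
&=\|h\|_{H^2}^2-\frac{t}{r^{2dk}}(1-r^2)|h(r)|^2 .
\end{split}
\end{equation}
The polynomials $\zeta^{dk}$ and $\psi^k$ are coprime. By B\'ezout's identity, every $h\in H^2$ arises from some $F$. By \eqref{eval} and its equality case, \eqref{key} is nonnegative for all $F$ exactly when $t\leq r^{2dk}$. Lemma \ref{form} now gives (a).

For (b), take $k=1$. By (a) and \eqref{schur}, $f_1\in\ker[S_t^*,S_t]$ if and only if $\langle F,F\rangle_{S_t}=0$ for some $f_0$. Since $t<r^{2d}$, \eqref{key} vanishes only when $h=\zeta^df_0+\psi f_1=0$. A suitable $f_0$ exists exactly when $f_1\in\zeta^dH^2$.

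For (c), note that $\ran S_t^n=b_r^nH^2$. Thus $\ran S_t$ is closed and has codimension one, and $\bigcap_n\ran S_t^n=\{0\}$. If $H_t$ is the sum of two orthogonal reducing subspaces, then $S_t$ maps one of them onto itself. That subspace lies in $\bigcap_n\ran S_t^n$, so it is zero.
\end{proof}

Now let $d=2$. For $-1<c<1$ define
\[
\Psi=\begin{pmatrix}0&1-r^2\zeta\\ \zeta-r^2&-2r(1+\zeta)\end{pmatrix},\qquad
\Phi_c=\begin{pmatrix}0&(1-r^2\zeta)b_c\\(\zeta-r^2)\overline{b_c}&-2r(1+\zeta)\end{pmatrix}.
\]
Let $y=(\sqrt{1-c^2},0,c)^{\mathsf T}$ and $U=I_3+(\zeta-1)yy^*$, and put
\[
\Xi_c=U(\Psi\oplus0)U^* .
\]
Thus $\Phi_c$ is rational and $\Xi_c$ is a $3\times3$ trigonometric polynomial.

\begin{lemma}\label{toep}
Let $d=2$ and $t=(r^4-c^2)/(1-c^2)$. Then $T_{\Phi_c}$ is unitarily equivalent to $S_t$, and $T_{\Xi_c}$ is unitarily equivalent to $S_t\oplus0$.
\end{lemma}
\begin{proof}
Step 1: a block form of $S_t$. Put $\beta=\sqrt{(1-r^2)/(1-t)}$. The function $\beta/(1-r\zeta)$ is a unit vector in $H_t$ orthogonal to $b_rH^2$. On $b_rH^2$ the norm of $H_t$ is the usual one. So
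\[
(f,\alpha)\mapsto b_rf+\frac{\alpha\beta}{1-r\zeta}
\]
is a unitary map from $H^2\oplus\C$ onto $H_t$. Since $\varphi/(1-r\zeta)=b_r(1-r\zeta)$, it identifies $S_t$ with
\[
(f,\alpha)\mapsto\big(\varphi f+\alpha\beta(1-r\zeta),\,0\big).
\]
Next, define a unitary $V:H^2(\C^2)\to H^2$ by
\[
V(g_1,g_2)(\zeta)=\frac{(r+\zeta)g_1(\zeta^2)+(1-r\zeta)g_2(\zeta^2)}{\sqrt{1+r^2}} .
\]
The identities
\begin{align*}
\varphi\cdot(r+\zeta)&=(\zeta^2-r^2)(1-r\zeta),\\
\varphi\cdot(1-r\zeta)&=(1-r^2\zeta^2)(r+\zeta)-2r(1+\zeta^2)(1-r\zeta)
\end{align*}
show that $V^*T_\varphi V=T_\Psi$. Our choice of $t$ gives $\beta^2(1+r^2)=1-c^2$. Therefore $S_t$ is unitarily equivalent to the operator
\begin{equation}\label{model}
(g,\alpha)\mapsto\big(\Psi g+\alpha(0,\sqrt{1-c^2})^{\mathsf T},\,0\big)\quad\text{on }H^2(\C^2)\oplus\C .
\end{equation}

Step 2: the symbol $\Phi_c$. We have $\Phi_c=\diag(b_c,1)\,\Psi\,\diag(b_c,1)^*$. So $T_{\Phi_c}$ is unitarily equivalent to the compression of multiplication by $\Psi$ to
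\[
\overline{b_c}H^2\oplus H^2=H^2(\C^2)\oplus\C e,\qquad e=\Big(\frac{\sqrt{1-c^2}}{\zeta-c},\,0\Big)^{\mathsf T}.
\]
The vector $e$ has norm one, $H^2(\C^2)$ is invariant for $\Psi$, and
\[
\Psi e=\sqrt{1-c^2}\,\Big(0,\;1+\frac{c-r^2}{\zeta-c}\Big)^{\mathsf T}.
\]
As $(\zeta-c)^{-1}\perp H^2$, the compression sends $e$ to $(0,\sqrt{1-c^2})^{\mathsf T}$. Hence it is the operator \eqref{model}.

Step 3: the symbol $\Xi_c$. In the same way, $T_{\Xi_c}$ is unitarily equivalent to the compression of multiplication by $\Psi\oplus0$ to
\[
U^*H^2(\C^3)=H^2(\C^3)\oplus\C\,\bar\zeta y .
\]
The vector $(\Psi\oplus0)\bar\zeta y=\sqrt{1-c^2}\,(0,1-r^2\bar\zeta,0)^{\mathsf T}$ is orthogonal to $\bar\zeta y$. Its projection onto $H^2(\C^3)$ is $(0,\sqrt{1-c^2},0)^{\mathsf T}$. So the compression is the direct sum of \eqref{model} and the zero operator on the third copy of $H^2$.
\end{proof}

We can now settle the first question of the Problem.

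\begin{theorem}\label{th3}
For all $k\geq1$ and $d\geq2$ there is an irreducible operator $T$ with $\operatorname{rank}[T^*,T]=d$ which is $k$-hyponormal but not $(k+1)$-hyponormal. For $d=2$, one can take $T$ to be a block Toeplitz operator with a rational $2\times2$ symbol. Moreover, $T\oplus0$ is then unitarily equivalent to a block Toeplitz operator whose symbol is a $3\times3$ trigonometric polynomial.
\end{theorem}
\begin{proof}
Choose $t$ with $r^{2d(k+1)}<t<r^{2dk}$. By Lemma \ref{threshold}, $T=S_t$ has the required properties. If $d=2$, then $0<t<r^4$, and we apply Lemma \ref{toep} with $c=\sqrt{(r^4-t)/(1-t)}$.
\end{proof}

\begin{example}
Take $r=1/2$, so that
\[
\Phi_c=\begin{pmatrix}0&(1-\zeta/4)\,b_c\\(\zeta-1/4)\,\overline{b_c}&-1-\zeta\end{pmatrix}.
\]
Then $T_{\Phi_c}$ is hyponormal for every $c\in(-1,1)$. It is $2$-hyponormal exactly when $c^2\geq1/17$, and subnormal exactly when $c^2\geq1/16$. For $1/17\leq c^2<1/16$ it is therefore a nonsubnormal $2$-hyponormal operator in the second class of Lee-Lee's Theorem.
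\end{example}

\begin{remark}
The singular point required by Theorem \ref{th1} is easy to see. Let $d=2$, $t<r^4$ and $M=\ran[S_t^*,S_t]$. For $0\neq m\in M$ we have $zQm\equiv0$, and the first line of \eqref{key} then shows that $Q(\varphi,\bar\varphi)=0$ on the circle. Since $\varphi=\zeta|1-r\zeta|^2$ there, $\Gamma$ is the lima\c{c}on
\[
\big(zw+r(z+w)\big)^2=(1+r^2)^2zw .
\]
The origin is an isolated real point of this curve, and $0$ is an eigenvalue of $S_t^*$. For $t>0$, the norm of $H_t$ puts a negative mass at this point.
\end{remark}

\begin{remark}
For $c\neq r^2$, the inner part of the Douglas-Shapiro-Shields factorization of $\Phi_c$ is $\diag(b_c,1)$, which is not scalar. Thus the coprimeness hypothesis in Zhu-Lu-Zu's Theorem is needed even for the conclusion that $2$-hyponormality implies subnormality.
\end{remark}

\begin{corollary}
Consider the block Toeplitz operators with rational symbols in $L^\infty(\mathbb M_n)$. There is a $k$ for which $k$-hyponormality implies subnormality in this class if and only if $n=1$.
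\end{corollary}
\begin{proof}
For $n\geq2$, use the symbols $\Phi_c\oplus0$ from Theorem \ref{th3}. For $n=1$, take $k=2$. Abrahamse's theorem \cite{Ab} states that a hyponormal $T_\phi$ with $\phi$ of bounded type and with $\ker[T_\phi^*,T_\phi]$ invariant for $T_\phi$ is normal or analytic. It applies by Lemma \ref{inv}.
\end{proof}

\end{document}
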